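# The cohomological Hasse principle in dimension two, with arbitrary torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a semi-global field, or the fraction field of a two-dimensional excellent henselian local domain. We prove the Hasse principle for $H^r(K,\mathbb Z/n(r-1))$, $r\ge2$, with respect to the divisors of any one regular model, for every $n$. There is no hypothesis on the characteristic, the residue field, the roots of unity or the reduction type. In mixed characteristic $(0,p)$ with general residue field, the $p$-primary case in degrees $r\geq 3$ was previously known only for semistable models. The main new ingredient is a purity theorem for two-dimensional regular local rings that may be arbitrarily ramified.

## 1. Introduction

Let $A$ be an excellent henselian local ring. Let $\mathcal X$ be an integral regular scheme of dimension 2, proper over $A$, whose reduced closed fibre $Y$ has dimension at most 1. Let $K$ be its function field. For $z\in\mathcal X$, let $K_z$ be the fraction field of the completed local ring at $z$.

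This setting includes the *semi-global case*, where $A$ is a discrete valuation ring and $\mathcal X$ is a regular model of a curve. It also includes the *local case*, where $\mathcal X$ is a desingularization of a two-dimensional $\operatorname{Spec}A$.

In characteristic $p$, for $n=p^mn'$ with $p\nmid n'$, we use Kato's convention $\mathbb Z/n(q)=\mu_{n'}^{\otimes q}\oplus W_m\Omega^q_{\log}[-q]$.

**Theorem A.** *For all $n\ge1$ and $r\ge2$, the map*
$$H^r(K,\mathbb Z/n(r-1))\longrightarrow\prod_{v\in\mathcal X^{(1)}}H^r(K_v,\mathbb Z/n(r-1))$$
*is injective. Moreover, if $Y$ is a union of regular curves, then a class is zero as soon as it is unramified at every $v\in\mathcal X^{(1)}$ and vanishes in $K_v$ for the generic points $v$ of $Y$.*

Here "unramified at $v$" means that the class over $K_v$ lies in the image of the injective inflation map from $H^r(\kappa(v),\mathbb Z/n(r-1))$; see [K3, §1].

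### Previous results

The question is due to Colliot-Thélène. The case $r=2$ follows from the Artin–Grothendieck theorem on Brauer groups [Gr], [CTOP]. For $r=3$ and finite residue field, there are the class field theoretic results of Kato [K2] and Saito [Sai]. For general $r$ and general residue field, the best results known to me are the following.

1. **$n$ invertible in $A$.** Harbater, Hartmann and Krashen [HHK] treated the complete equicharacteristic semi-global case. Hu [Hu] treated the local and semi-global cases in equal characteristic, and records an observation of Suresh in mixed characteristic. Sakagaito [Sa1] removed the equicharacteristic hypothesis.
2. **$n=p^m$, mixed characteristic $(0,p)$.** Sakagaito [Sa2, Theorem 1.7] treated proper *semistable* curves over a discrete valuation ring, and their henselian local rings.
3. **$n=p^m$, characteristic $p$.** The special case $\mathcal X=\operatorname{Spec}A$ follows from the Gersten conjecture for logarithmic Hodge–Witt sheaves [Sh].

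### What is new

Theorem A removes all restrictions on $n$. The new part is the $p$-primary case, where $p$ is the residue characteristic. It covers curves with arbitrary reduction and arbitrary two-dimensional singularities, in both mixed and equal characteristic. One cannot deduce it from (2) by semistable reduction, which may need an extension of degree divisible by $p$.

The proofs in (1) and (2) rest on cases of the Gersten conjecture. For ramified regular local rings such statements are delicate: Feld [Fe] shows that Gersten injectivity for $K_2/3$ fails in dimension two. We prove the following substitute, whose notation is explained in §2.

**Theorem B.** *Let $R$ be any complete two-dimensional regular local ring, with regular parameters $x,y$, residue field $k$ and fraction field $K$. Let $p$ be any prime and $r\ge2$. Suppose $\alpha\in H^r(K,\mathbb Z/p(r-1))$ is tame at $(x)$ and $(y)$ and unramified at all other height one primes. Then*
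$$\alpha=\iota(c_0)+\iota(c_1)\{x\}+\iota(c_2)\{y\}+\iota(c_3)\{x,y\}\tag{1}$$
*for unique classes $c_i$ over $k$.*

The divisor $p=0$ need not be reduced, have normal crossings, or be related to $xy=0$.

Section 3 adapts the method of Saito and Hu, with a new argument in characteristic $p$. Section 4 is a two-variable version of the symbol calculus of Bloch–Kato [BK] and Hyodo [Hy]. Section 5 bounds the Swan conductor along an exceptional divisor. The idea of following refined Swan conductors through blow-ups is Kato's [K3], [K4]; see [KM] for recent work in characteristic $p$.

## 2. Preliminaries

Fix a prime $p$. For a field $F$, put
$$\mathsf K_q(F)=K^M_q(F)/p,\qquad H^r(F)=H^r(F,\mathbb Z/p(r-1)),$$
with $H^0(F)=0$ if $\operatorname{char}F=p$. Then $H^*(F)$ is a module over $\mathsf K_*(F)$. If $F'/F$ is Galois of degree prime to $p$, then $H^r(F)=H^r(F')^{\operatorname{Gal}(F'/F)}$.

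We use the norm residue isomorphism $K^M_q(F)/n\cong H^q(F,\mathbb Z/n(q))$ of Rost–Voevodsky [Vo] and Bloch–Gabber–Kato [BK]. It implies that $H^r(F,\mathbb Z/n(r-1))$ is the $n$-torsion of $H^r(F,\mathbb Q/\mathbb Z(r-1))$. So **it suffices to prove Theorem A for $n=p$**.

In characteristic $p$, the map $\operatorname{dlog}:\mathsf K_q(F)\to\Omega^q_F$ is injective. All differentials in this paper are absolute.

Call a field *good* in either of the following cases.

* It has characteristic $p$. Put $\lambda=0$, and let $[a]\in H^1$ be the Artin–Schreier class of $a$. The group $H^r$ is a quotient of $\Omega^{r-1}/d\Omega^{r-2}$. The form $a\operatorname{dlog}b_2\wedge\dots\wedge\operatorname{dlog}b_r$ maps to $[a]\{b_2,\dots,b_r\}$.
* It has characteristic $0$ and contains a chosen primitive $p$-th root of unity $\zeta$. We identify $H^r$ with $\mathsf K_r$ by means of $\zeta$. Put $\lambda=(1-\zeta)^p$ and $[a]=\{1-\lambda a\}$.

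### Constant, unramified and tame classes

Let $R$ be a complete regular local ring with residue field $k$. There is a map $\iota=\iota_R:H^*(k)\to H^*(\operatorname{Frac}R)$, defined as follows.

If $\operatorname{char}k\neq p$, it comes from $H^*(k,\mu_p^{\otimes j})=H^*(R,\mu_p^{\otimes j})$. If $\operatorname{char}k=p$, it is given by
$$\iota(\chi\{\bar u_2,\dots,\bar u_r\})=\tilde\chi\{u_2,\dots,u_r\},$$
where $\tilde\chi\in H^1(R,\mathbb Z/p)$ and $u_i\in R^\times$ are lifts. It exists by Kato's construction for discrete valuation rings [K1], applied to a Cohen subring, or by the use of a coefficient field. The choice of the $u_i$ is immaterial, because principal units are norms from finite étale extensions of $R$.

The map $\iota$ is functorial for injective local homomorphisms, and $\iota(c\{\bar u\})=\iota(c)\{u\}$. If $\operatorname{Frac}R$ is good and $\operatorname{char}k=p$, then $[a]=\iota[\bar a]$ for $a\in R$. In characteristic 0, this follows by substituting $w=1-(1-\zeta)Z$ in $w^p=1-\lambda a$.

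Let $L$ be a complete discretely valued field with residue field $F$ and uniformizer $\pi$. The map
$$H^r(F)\oplus H^{r-1}(F)\to H^r(L),\qquad(c,c')\mapsto\iota(c)+\iota(c')\{\pi\}\tag{2}$$
is injective [K1]. It is bijective if $\operatorname{char}F\ne p$. Classes in its image are *tame*, and those with $c'=0$ are *unramified*. For a discrete valuation on any field, these words refer to the completion.

The following facts are immediate from the definitions.

* **(U1)** Tame and unramified classes remain so in extensions of discretely valued fields.
* **(U2)** A class coming from a subfield of $\mathcal O_L$ is unramified.
* **(U3)** The class $\iota_R(c)$ is unramified at every height one prime of $R$. At a regular parameter $x$ it becomes $\iota(\iota_{R/x}(c))$.

### Swan conductors

Suppose $\operatorname{char}F=p$. Put
$$\operatorname{gr}L=\bigoplus_{n\in\mathbb Z}\mathfrak m_L^n/\mathfrak m_L^{n+1}=F[\pi^{\pm1}].$$
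The module $\Omega^r_{\operatorname{gr}L}$ is graded. Its degree $n$ part is $\pi^n(\Omega^r_F\oplus\Omega_F^{r-1}\wedge\operatorname{dlog}\pi)$. For $b\in L^\times$, the notation $\operatorname{dlog}b$ refers to the initial form of $b$.

**Theorem 2.1** (Bloch–Kato [BK, §§4–5], Kato [K1], [K3]). *There is an exhaustive increasing filtration $(\mathrm{fil}_n)_{n\ge0}$ of $H^r(L)$, in which $\mathrm{fil}_0$ is the group of tame classes. There are injective homomorphisms*
$$\rho_n:\mathrm{fil}_n/\mathrm{fil}_{n-1}\to(\Omega^r_{\operatorname{gr}L})_{-n}\qquad(n\ge1).$$
*If $L$ is good and $e=v(\lambda)\le\infty$, these are described as follows.*

*For $n<e$, the group $\mathrm{fil}_n$ is generated by the classes $[a]\{b_2,\dots,b_r\}$ with $v(a)\ge-n$. For $0<n<e$,*
$$\rho_n([a]\{b_2,\dots,b_r\})=da\wedge\operatorname{dlog}b_2\wedge\dots\wedge\operatorname{dlog}b_r,$$
*where $a$ is read in $\mathfrak m_L^{-n}/\mathfrak m_L^{-n+1}$. If $e<\infty$, then $\mathrm{fil}_e=H^r(L)$ and*
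$$\rho_e\{b_1,\dots,b_r\}=-\lambda^{-1}\operatorname{dlog}b_1\wedge\dots\wedge\operatorname{dlog}b_r.$$

The general case descends from the good field $L(\zeta)$. Indeed, replacing $\zeta$ by $\zeta^c$ multiplies both the identification $H^r\cong\mathsf K_r$ and the initial form of $\lambda$ by $c$. So $\rho_n$ is independent of $\zeta$ and is Galois equivariant. Also, $\operatorname{gr}L(\zeta)$ is a Galois étale cover of $\operatorname{gr}L$ of degree prime to $p$. This descent uses the twist $r-1$.

Let $\operatorname{sw}(\alpha)$ be the least $n$ with $\alpha\in\mathrm{fil}_n$. If $n>0$, put $\operatorname{rsw}(\alpha)=\rho_n(\alpha)\ne0$. If $\operatorname{char}F\neq p$, put $\operatorname{sw}=0$.

The formulas give the following compatibility.

* **(S)** Let $L'/L$ have ramification index $N$ prime to $p$ and separable, possibly transcendental, residue extension. Then $\Omega^r_{\operatorname{gr}L}\to\Omega^r_{\operatorname{gr}L'}$ is injective. Hence $\operatorname{sw}(\alpha_{L'})=N\operatorname{sw}(\alpha)$, and $\operatorname{rsw}(\alpha_{L'})$ is the image of $\operatorname{rsw}(\alpha)$.

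### Two lemmas

**Lemma 2.2.** *Let $k$ be a field. Suppose $a\in H^j(k(t))$ is tame at $0$ and $\infty$ and unramified at the other closed points of $\mathbb P^1_k$. Then $a\in H^j(k)+H^{j-1}(k)\{t\}$.*

*Proof.* After subtracting a class $c\{t\}$, we may assume that $a$ is unramified on $\mathbb A^1$. The everywhere tame classes fit into the exact residue sequence
$$0\to H^j(k)\to H^j_{\rm tame}(k(t))\to\bigoplus_{z\in(\mathbb P^1)^{(1)}}H^{j-1}(\kappa(z))\xrightarrow{\ \mathrm{cor}\ }H^{j-1}(k).$$
See [GMS, Part I, §9] if $\operatorname{char}k\ne p$, and [Iz], [To, Theorem 2.4] if $\operatorname{char}k=p$. So the residue at $\infty$ also vanishes, and $a$ is constant. ∎

**Lemma 2.3.** *Let $F$ be a complete discretely valued field of characteristic $p$, with uniformizer $y$ and residue field $k$. Every finite subset of $F$ lies in a subfield $P=F^p(y,b_1,\dots,b_n)$, where the $b_i$ are units whose residues are $p$-independent. Every $a\in P$ is uniquely a sum of terms*
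$$c_\nu^p\,y^{\nu_0}b_1^{\nu_1}\cdots b_n^{\nu_n}\qquad(c_\nu\in F,\ 0\le\nu_i<p),$$
*and each term has valuation at least $v(a)$.*

*Proof.* Let $P$ be generated over $F^p$ by $y$ and the subset, and let $k_0$ be its residue field. The field $F^p$ is complete, with value group $p\mathbb Z$ and residue field $k^p$. Hence $[P:F^p]=p[k_0:k^p]$.

Let the $b_i\in P$ lift a $p$-basis of $k_0/k^p$. The valuation of a sum of terms as above is then the minimum of their valuations. So the monomials are linearly independent over $F^p$, and by the degree count they form a basis. ∎

## 3. Reduction to the points of the closed fibre

**Proposition 3.1.** *For $\mathcal X$ as in §1 and $r\ge2$, the map $H^r(K)\to\prod_{z\in Y}H^r(K_z)$ is injective.*

In characteristic $p$ the $p$-th powers are not open, so the approximation argument of [Hu] does not apply. We replace it by the next lemma.

**Lemma 3.2.** *Let $L$ be a henselian discretely valued field of characteristic $p$, let $t_1,\dots,t_n\in L$ be $p$-independent, and let $q\ge 1$. Give $P=L^p(t_1,\dots,t_n)$ its topology as a finite-dimensional $L^p$-vector space. Let $S\subset\mathsf K_q(L)$ be generated by the symbols $\{a,t_{j_2},\dots,t_{j_q}\}$ with $a\in L^\times$. Then the symbol map $(P^\times)^q\to\mathsf K_q(L)/S$ is locally constant.*

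*Proof.* Regard $\mathsf K_q(L)$ as a subgroup of $\Omega_L^q$. Let $V^q$ be the $L^p$-space with basis $t^\nu\operatorname{dlog}t_J$, where $0\le\nu_l<p$ and $|J|=q$. For $\omega\in V^q$, let $\omega_+$ be the sum of its components with $\nu\ne0$.

On the $\nu$-component, $d$ is exterior multiplication by $\sum\nu_l\operatorname{dlog}t_l$. Hence $\omega_+\in dV^{q-1}$ whenever $\omega$ is closed.

Suppose $\omega\in V^q\cap\mathsf K_q(L)$ and $\omega_+=0$. Then $\omega=\sum c_J^p\operatorname{dlog}t_J$ is fixed by the Cartier operator. So $c_J\in\mathbb F_p$, and $\omega\in S$.

Now consider the map
$$\Psi:\prod_{|J|=q-1}P^\times\to dV^{q-1},\qquad(h_J)\mapsto\Big(\sum_J\operatorname{dlog}h_J\wedge\operatorname{dlog}t_J\Big)_+ .$$
It is given by rational functions over $L^p$. Its differential at $(1,\dots,1)$ is $(h_J)\mapsto\sum dh_J\wedge\operatorname{dlog}t_J$, which is surjective. Since $L^p$ is henselian, the image of $\Psi$ contains a neighbourhood of $0$.

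If $(a_i')$ is close to $(a_i)$, then $\omega=\{a'_1,\dots,a'_q\}-\{a_1,\dots,a_q\}$ has $\omega_+$ in this neighbourhood. Subtracting an element of $S\cap V^q$ makes $\omega_+$ zero. So $\omega\in S$. ∎

*Proof of Proposition 3.1.* Put $q=r-1$ and $K_z^h=\operatorname{Frac}\mathcal O^h_{\mathcal X,z}$. By Artin–Popescu approximation [Po], every finitely generated $K_z^h$-subalgebra of $K_z$ has a $K_z^h$-point. So $H^r(K^h_z)\to H^r(K_z)$ is injective, and we may replace $K_z$ by $K_z^h$.

Consider the maps $g:\operatorname{Spec}K\to\mathcal X$, $i:Y\to\mathcal X$ and $\varepsilon:Y_{\text{ét}}\to Y_{\rm Nis}$. Put
$$\mathcal C=R\varepsilon_*i^*Rg_*\mathbb Z/p(q).$$
By proper base change, $H^j(Y_{\rm Nis},\mathcal C)=H^j(K,\mathbb Z/p(q))$. The stalks of $\mathcal H^j(\mathcal C)$ are the groups $H^j(\operatorname{Frac}B,\mathbb Z/p(q))$, where $B$ runs over the finite étale local algebras over the rings $\mathcal O^h_{\mathcal X,z}$, $z\in Y$. In particular, $\mathcal N_q=\mathcal H^q(\mathcal C)$ has stalks $\mathsf K_q(\operatorname{Frac}B)$.

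The site $Y_{\rm Nis}$ has cohomological dimension at most 1. The hypercohomology spectral sequence therefore gives
$$\ker\Big(H^{q+1}(K)\to\prod_{z\in Y}H^{q+1}(K_z^h)\Big)=H^1(Y_{\rm Nis},\mathcal N_q).\tag{3}$$

For a closed point $z\in Y$, let $b$ run over the finitely many non-closed points of $\operatorname{Spec}\mathcal O^h_{Y,z}$. By localization and excision, a Nisnevich sheaf $\mathcal F$ has $H^1(Y,\mathcal F)=0$ if all the maps
$$\mathcal F_z\to\prod_b\mathcal F_b\tag{4}$$
are surjective. The points $b$ define distinct discrete valuations of $K_z^h$. Let $L_b$ be the corresponding henselizations. For $\mathcal F=\mathcal N_q$, the map (4) is $\mathsf K_q(K_z^h)\to\prod_b\mathsf K_q(L_b)$.

*Case 1: $\operatorname{char}K\ne p$.* The subgroup $L_b^{\times p}$ is open, whatever the residue characteristic. So (4) is surjective by weak approximation.

*Case 2: $\operatorname{char}K=p$ and $q=1$.* Let $\alpha\in\operatorname{Br}(K)$ vanish in $K_z^h$ for all $z\in Y$. If $v\in\mathcal X^{(1)}\setminus Y$, the closure of $v$ is finite over $A$. It is thus henselian local, with closed point $z\in Y$, and so $K_z^h$ embeds in $K_v^h$ over $K$. Hence $\alpha$ vanishes in $K_v^h$ for all $v\in\mathcal X^{(1)}$. By purity for the Brauer group in dimension two [Gr], we have $\alpha\in\operatorname{Br}(\mathcal X)$.

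Since $\operatorname{Br}(\mathcal O^h_{\mathcal X,z})\subset\operatorname{Br}(K_z^h)$, the restriction of $\alpha$ to the closed fibre $\mathcal X_0$ is Nisnevich-locally trivial. This restriction is zero, because $R^1\varepsilon_*\mathbb G_m=0$ and $H^2_{\rm Nis}(\mathcal X_0,\mathbb G_m)=0$. Under our hypotheses, $\operatorname{Br}(\mathcal X)\to\operatorname{Br}(\mathcal X_0)$ is injective by the Artin–Grothendieck theorem in the form [CTOP, Theorem 1.8]. So $\alpha=0$, and (3) gives $H^1(Y,\mathcal N_1)=0$.

*Case 3: $\operatorname{char}K=p$ and $q>1$.* Let $\mathcal S$ be the image of the map
$$\bigoplus_{(K^\times)^{q-1}}\mathcal N_1\to\mathcal N_q$$
given by multiplication by symbols. The functor $H^1(Y_{\rm Nis},-)$ is right exact and commutes with direct sums. So $H^1(Y,\mathcal S)=0$, and it remains to check (4) for $\mathcal N_q/\mathcal S$.

Take one symbol in each $\mathsf K_q(L_b)$. Each $L_b$ is separable algebraic over $K$, so a $p$-basis of $K$ is also a $p$-basis of $L_b$. Thus there is a finite $p$-independent family $t$ in $K$ such that every entry has the form $\sum c_\nu^pt^\nu$ with $c_\nu\in L_b$. Approximate the $c_\nu$, simultaneously for all $b$, by elements of $K_z^h$. By Lemma 3.2, the resulting symbol over $K_z^h$ has the prescribed images modulo $\mathcal S_b$. ∎

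## 4. Symbols with monomial entries

In §§4–5, $R$ is a complete two-dimensional regular local ring with regular parameters $x,y$, residue field $k$ and fraction field $K$. Put
$$M=R[1/xy]^\times,\qquad O_1=R/x,\qquad O_2=R/y,\qquad F_i=\operatorname{Frac}O_i.$$
Let $L_1,L_2$ be the completions of $K$ at $(x),(y)$. Their graded rings are $G_1=F_1[x^{\pm1}]$ and $G_2=F_2[y^{\pm1}]$. For $\alpha\in H^r(K)$, let $s_i$ be its Swan conductor in $L_i$.

Let $T(R;x,y)\subset H^r(K)$ be the group of classes of the form (1). Equivalently, it is generated by the classes $\iota(c)\{m_1,\dots,m_j\}$ with $m_l\in M$.

**Lemma 4.1.** *The class (1) is tame at $(x)$ and $(y)$ and unramified elsewhere. It is unramified at $(x)$ if and only if $c_1=c_3=0$, and at $(y)$ if and only if $c_2=c_3=0$. If it vanishes in $L_1$ or in $L_2$, then all the $c_i$ vanish.*

*Proof.* By (U3), its image in $L_1$ is
$$\iota\big(\iota c_0+\iota c_2\{y\}\big)+\iota\big(\iota c_1-\iota c_3\{y\}\big)\{x\}.$$
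Apply the injectivity of (2) to $L_1$ and then to $F_1$. The case of $L_2$ is symmetric. At the other primes, $x$ and $y$ are units. ∎

For the rest of this section, assume that $\operatorname{char}k=p$ and that $K$ is good. If $\operatorname{char}K=0$, assume also that $p\in M$.

Let $e_1,e_2$ be the valuations of $\lambda$ at $x,y$. They are infinite in characteristic $p$, and they are never both zero. For integers $0\le i\le e_1$ and $0\le j\le e_2$, define $\Phi_{i,j}\subset H^r(K)$ as follows.

* If $(i,j)\ne(e_1,e_2)$, it is generated by the classes $[a]\{m_2,\dots,m_r\}$ with $a\in x^{-i}y^{-j}R$ and $m_l\in M$.
* If $(i,j)=(e_1,e_2)$, it is generated by the symbols $\{m_1,\dots,m_r\}$ with $m_l\in M$.

Call a class *monomial* if it lies in some $\Phi_{i,j}$.

**Proposition 4.2.** *A monomial class $\alpha$ lies in $\Phi_{s_1,s_2}$.*

*Proof.* **Step 1.** *If $0<i<e_1$, $\alpha\in\Phi_{i,j}$ and $s_1<i$, then $\alpha\in\Phi_{i-1,j}$.*

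Put $I=x^{-i}y^{-j}R$, so that $\lambda I\subset xR$. Let $\phi(a;m_2,\dots,m_r)$ be the class of $[a]\{m_2,\dots,m_r\}$ in $\Phi_{i,j}/\Phi_{i-1,j}$. We claim:

1. $\phi$ is additive in $a\in I$ and vanishes for $a\in xI$.
2. $\phi(a;\dots,a,\dots)=0$ for $a\in I\cap M$.
3. $\phi(b^p;\dots)=0$ if $b\in M$ and $b^p\in I$.

In (3) we have $b\in xI$, because $i>0$ and $j\ge0$. So all three relations are clear in characteristic $p$.

In characteristic 0, relation (1) holds because
$$\frac{(1-\lambda a)(1-\lambda a')}{1-\lambda(a+a')}\in1+\lambda xI.$$
Relation (2) is the Steinberg relation, since $\lambda$ is a $p$-th power. For (3), note that $(1-\zeta)b\in R$ and $p(1-\zeta)\in\lambda R$. Hence $(1-(1-\zeta)b)^p=1-\lambda(b^p+bc)$ for some $c\in R$, and so $[b^p+bc]=0$.

Every nonzero element of $\bar I=I/xI=x^{-i}y^{-j}O_1\subset G_1$ lifts to $I\cap M$. For $a\in I\cap M$ and $u\in1+xR$, we have
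$$\phi(a;u,\dots)=\phi(a;au,\dots)=\phi(au;au,\dots)=0.$$
Since $M/(1+xR)=G_1^\times$, the map $\phi$ descends to $\bar I\times(G_1^\times)^{r-1}$ and satisfies the same relations there. It is alternating in the $m_l$, because $-1$ is a $p$-th power in $G_1$.

By Lemma 2.3, the entries of a given expression for $\alpha$ lie in $P[x^{\pm1}]$, where $P=F_1^p(y,b_1,\dots,b_n)$. Put $t=(x,y,b_1,\dots,b_n)$. Each element of $\bar I\cap P[x^{\pm1}]$ is a sum of terms $c^pt^\nu\in\bar I$, with $c\in G_1^\times$ and $0\le\nu_l<p$. Each $m\in O_1^\times\cap P$ is a sum of nonzero terms $m_\nu=c_\nu^pt^\nu\in O_1$.

For such an $m$ and $0\ne a\in\bar I$, put $a'=a/m$. Relations (1) and (2) give
$$\phi(a;m,\dots)=-\phi(a;a',\dots)=-\sum_\nu\phi(a'm_\nu;a',\dots)=\sum_\nu\phi(a'm_\nu;t^\nu,\dots).$$
Thus the class of $\alpha$ is a sum of elements $\phi(c^pt^\nu;t_J)$.

Those with $\nu=0$ vanish by (3). For each $\nu\ne0$, choose an index $l(\nu)$ with $\nu_{l(\nu)}\ne0$. The relation $\phi(c^pt^\nu;t^\nu,\dots)=0$ lets us eliminate $l(\nu)$ from $J$. Collecting terms, we obtain
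$$\alpha\equiv\sum_{\nu\ne0}\ \sum_{J\not\ni l(\nu)}\phi(c_{\nu,J}^pt^\nu;t_J).$$
By Theorem 2.1,
$$0=\rho_i(\alpha)=\sum_{\nu\neq 0}\ \sum_{J\not\ni l(\nu)} c_{\nu,J}^p\,t^\nu\operatorname{dlog}t^\nu\wedge\operatorname{dlog}t_J.$$
The family $t$ is $p$-independent in $F_1(x)$. So the forms $t^\nu\operatorname{dlog}t^\nu\wedge\operatorname{dlog}t_J$ occurring here are linearly independent over $G_1^p$. Hence all $c_{\nu,J}$ vanish.

This proves Step 1. By symmetry in $x$ and $y$, it also proves the proposition in characteristic $p$.

Now let $\operatorname{char}K=0$. Let $S$ be the subring of $\mathsf K_*(K)$ generated by the symbols $\{m\}$, $m\in M$. For a proper ideal $\mathfrak a\subset R$, let $U(\mathfrak a)\subset S$ be the ideal generated by the symbols $\{u\}$, $u\in1+\mathfrak a$.

Suppose $O\subset R/\mathfrak a$ is a discrete valuation ring with uniformizer $w\in\{x,y\}$. We claim that lifting $uw^n$ to $\tilde uw^n$ defines a ring homomorphism
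$$\sigma:\mathsf K_*(\operatorname{Frac}O)\to S/U(\mathfrak a).$$
To check the Steinberg relation, take $a\neq 0,1$. After possibly exchanging $a$ and $1-a$, either both are units or $a=uw^n$ with $n\ne0$. In each case, if $\tilde a$ is a lift of $a$ as above, then $1-\tilde a\in M$ is such a lift of $1-a$. This proves the claim.

**Step 2.** *If $s_1<e_1$, then $\alpha\in\Phi_{e_1-1,e_2}$.*

This group is the degree $r$ part of $U(x)$. Take $\mathfrak a=(x)$ and $O=O_1$. Modulo $U(x)$, we have $\alpha=\sigma(c)+\sigma(c')\{x\}$ with $c,c'\in\mathsf K_*(F_1)$. Then
$$0=\rho_{e_1}(\alpha)=-\lambda^{-1}(\operatorname{dlog}c+\operatorname{dlog}c'\wedge\operatorname{dlog}x).$$
Since $\operatorname{dlog}$ is injective, $c=c'=0$.

**Step 3.** *If $s_1<e_1$ and $s_2<e_2$, then $\alpha\in\Phi_{e_1-1,e_2-1}$.*

This group is the degree $r$ part of $U(xy)$. Now $p\in xyR$, so $R/xy\cong k[[x,y]]/(xy)$. Take $\mathfrak a=(xy)$ and $O=k[[x]]$, and identify $k((x))$ with $F_2$. We have
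$$M/(1+xyR)=k((x))^\times\times(1+yk[[y]])\times y^{\mathbb Z}.$$
For $a\in M\cap xR$ and $b\in yR$, the Steinberg relation gives
$$\{1-a,1-b\}=\Big\{\frac{1-a}{1-a+ab},\,a(1-b)\Big\}\in U(xy).$$
By Step 2, $\alpha$ is congruent modulo $U(xy)$ to a sum of symbols $\{1-a,m_2,\dots,m_r\}$ with $a\in M\cap xR$. By the last formula, the factors of the $m_l$ in $1+yk[[y]]$ contribute nothing. So $\alpha\equiv\sigma(c)+\sigma(c')\{y\}$ with $c,c'\in\mathsf K_*(F_2)$. As in Step 2, the vanishing of $\rho_{e_2}(\alpha)$ in $L_2$ gives $c=c'=0$.

To finish, note that $s_i\le e_i$. Use Step 2, its mirror image, or Step 3 to lower each index for which $s_i<e_i$. Then apply Step 1 and its mirror image repeatedly. ∎

## 5. Blowing up

We drop the extra assumptions on $R$ and fix $r\ge2$. Call $\alpha\in H^r(K)$ *admissible* for $(R;x,y)$ if it is unramified at all height one primes other than $(x)$ and $(y)$.

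### 5.1. The induction parameter

Say that $0\ne f\in R$ *presents* $\alpha$ if $\alpha$ is unramified at the height one primes not containing $f$, and the following holds.

* If $\operatorname{char}K=p$, then $\alpha$ is a sum of classes $[a]\{m_2,\dots,m_r\}$ with $a\in R[1/f]$ and $m_l\in R[1/f]^\times$.
* If $\operatorname{char}K\ne p$, then $p\in R[1/f]^\times$, and the image of $\alpha$ in $H^r(K(\zeta))\cong\mathsf K_r(K(\zeta))$ is a sum of symbols with entries in $R[\zeta,1/f]^\times$.

Every admissible class has such an $f$; in the second case this uses the norm residue theorem.

By embedded resolution of curves, finitely many blow-ups at closed points turn the support of $f=0$ into a simple normal crossings divisor. Let $\delta(\alpha)$ be the least number of blow-ups needed, over all $f$ presenting $\alpha$.

Let $E=\mathbb P^1_k$ be the exceptional curve of the blow-up of the closed point, with coordinate $t=y/x$. For a closed point $z\in E$, let $R_z$ be the completed local ring of the blow-up, and let $\alpha_z$ be the image of $\alpha$ over $K_z=\operatorname{Frac}R_z$. We use the following parameters for $R_z$:

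* $(x,t)$ at $z=0$;
* $(1/t,y)$ at $z=\infty$;
* $(x,w)$ at the other points, with any second parameter $w$.

By (U1) and (U2), $\alpha_z$ is admissible. If $z\ne0,\infty$, it is also unramified at $w$.

If $\delta(\alpha)>0$, then
$$\delta(\alpha_z)<\delta(\alpha).\tag{5}$$
Indeed, an optimal $f$ is a nonunit, so it vanishes on $E$ and presents $\alpha_z$. The remaining blow-ups can be base changed to $R_z$.

**The case $\delta(\alpha)=0$.** Here some $f$ presenting $\alpha$ is a unit times a monomial in some regular parameters. Every prime at which $\alpha$ ramifies contains $f$. So we can arrange that $f\in M$ by replacing only those parameters at which $\alpha$ is unramified.

We then define a cover $(R';x',y')$, with $x'^N=x$ and $y'^N=y$.

* If $\operatorname{char}K=p$, put $R'=R$ and $N=1$.
* If $\operatorname{char}k\ne p$, put $R'=R[\zeta]$ and $N=1$.
* Otherwise, put $N=p-1$ and write $-p=ux^ay^b$ with $u\in R^\times$. Inside an algebraic closure of $K$, put $R'=R[u^{1/N},x^{1/N},y^{1/N}]$. This ring contains $\mathbb Z_p[(-p)^{1/N}]=\mathbb Z_p[\zeta]$.

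In each case $R'$ is complete regular with parameters $x',y'$. Its fraction field $K'$ is Galois over $K$ of degree prime to $p$, and its residue field $k'$ is Galois over $k$. If $\operatorname{char}k=p$, then $R'$ satisfies the assumptions of Proposition 4.2 and $\alpha_{K'}$ is monomial.

### 5.2. Logarithmic forms

Assume $\operatorname{char}k=p$ until the end of §5. Put
$$W_0^r={\textstyle\bigwedge^r_k}\big(\Omega^1_k\oplus k\operatorname{dlog}x\oplus k\operatorname{dlog}y\big)\subset\Omega^r_{k[x^{\pm1},y^{\pm1}]}.$$

If $\operatorname{char}F_1=p$, let $W_1^r\subset\Omega^r_{G_1}$ be the $O_1$-span of the forms $\operatorname{dlog}m_1\wedge\dots\wedge\operatorname{dlog}m_r$ with $m_l\in G_1^\times$. The degree zero part of $\Omega^r_{G_1}$ is $W_1^r[1/y]$.

Call a form in $\Omega^r_{G_1}$ *regular* if it comes from $\Omega^r_{O_1[x^{\pm1}]}$. For $m=ux^ay^b\in G_1^\times$ with $u\in O_1^\times$, put $\bar m=\bar ux^ay^b$. We make the symmetric definitions for $G_2$.

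**Lemma 5.1.** *The rule*
$$a\operatorname{dlog}m_1\wedge\dots\wedge\operatorname{dlog}m_r\mapsto\bar a\operatorname{dlog}\bar m_1\wedge\dots\wedge\operatorname{dlog}\bar m_r,$$
*where $\bar a\in k$ is the residue of $a\in O_1$, defines a surjection $\operatorname{sp}:W_1^r\to W_0^r$ with kernel $yW_1^r$. A form of degree zero is regular if and only if it lies in $W_1^r$ and its image lies in $\Omega^r_k\oplus\Omega^{r-1}_k\wedge\operatorname{dlog}x$.*

*Proof.* Given finitely many entries, choose $\mathbf t=(x,y,b_1,\dots,b_n)$ by Lemma 2.3. For a unit $m=\sum m_\nu$ of $O_1$, decomposed into terms, we have
$$\operatorname{dlog}m=\sum_\nu(m_\nu/m)\operatorname{dlog}\mathbf t^\nu.$$
The coefficients lie in $O_1$, and reducing them gives the corresponding identity for $\operatorname{dlog}\bar m$.

So any expression can be rewritten as $\sum a_J\operatorname{dlog}\mathbf t_J$ with $a_J\in O_1$, in such a way that its proposed image is $\sum\bar a_J\operatorname{dlog}\bar{\mathbf t}_J$. The $\operatorname{dlog}\mathbf t_J$ are linearly independent, and so are the $\operatorname{dlog}\bar{\mathbf t}_J$. This proves the first assertion.

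The regular forms of degree zero are spanned over $O_1$ by products of $\operatorname{dlog}x$ and of forms $\operatorname{dlog}u$ with $u\in O_1^\times$. They therefore map onto the stated subspace. They contain $yW_1^r$, since $y\operatorname{dlog}y=dy$. This proves the second assertion. ∎

### 5.3. The conductor bound

Let $\alpha$ be admissible and put $h=x^{s_1}y^{s_2}$. When $s_i>0$, put
$$\omega_i=h\cdot\operatorname{rsw}_{L_i}(\alpha)\in\Omega^r_{G_i}.$$
This form has degree zero.

**Proposition 5.2.** *The following hold.*

* **(a)** *If $s_i>0$, then $\omega_i\in W_i^r$.*
* **(b)** *If $s_1,s_2>0$, then $\operatorname{sp}\omega_1=\operatorname{sp}\omega_2$.*
* **(c)** *If $s_1>0$ and $\alpha$ is unramified at $(y)$, then $\omega_1$ is regular. The same holds with the two parameters exchanged.*
* **(d)** *$\operatorname{sw}_E(\alpha)\le s_1+s_2$.*

*Proof.* We prove (a)–(c) by induction on $\delta(\alpha)$, for all $R$ at once. We obtain (d) along the way.

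**Step 1: the case $\delta(\alpha)=0$.** If $\alpha$ is unramified at $(y)$, then (a)–(c) say only that $\omega_1$ is regular when $s_1>0$. This does not depend on $y$. So we may assume $f\in M$.

We next reduce to the cover $R'$. By (S), the forms $\omega_i'$ for $R'$ are the pullbacks of the $\omega_i$. Pullback commutes with $\operatorname{sp}$, and $W^r_0\to W_0'^r$ is injective.

Suppose $\omega_1\notin W_1^r$, and take the least $n>0$ with $y^n\omega_1\in W_1^r$. Then $\operatorname{sp}(y^n\omega_1)\ne0$, so $\omega_1'\notin W_1'^r$. Thus (a) descends from $R'$ to $R$. Then (b) and (c) descend by Lemma 5.1.

We may therefore replace $R$ by $R'$. Proposition 4.2 now gives $\alpha\in\Phi_{s_1,s_2}$. To each generator $\gamma$ of this group we attach an expression.

If $(s_1,s_2)=(e_1,e_2)$ and $\gamma=\{m_1,\dots,m_r\}$, the expression is
$$-(h/\lambda)\operatorname{dlog}m_1\wedge\dots\wedge\operatorname{dlog}m_r.\tag{6}$$
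Otherwise $\gamma=[a]\{m_2,\dots,m_r\}$ with $ha\in R$. Write $ha=\sum u_l$ as a sum of units of $R$. The expression is
$$(1-\lambda a)^{-1}\sum_lu_l\operatorname{dlog}(u_l/h)\wedge\operatorname{dlog}m_2\wedge\dots\wedge\operatorname{dlog}m_r.\tag{7}$$

For each $i$ with $s_i>0$, this expression, read in $G_i$, equals $h\rho_{s_i}(\gamma)$ by Theorem 2.1. For (7), note that $1-\lambda a$ reduces to 1 if $s_i<e_i$, and use $d\lambda=0$ if $s_i=e_i$. The expressions have coefficients in $R$ and entries in $M$, and they do not depend on $i$. This proves (a) and (b).

For (c), we have $s_2=0$ and $h=x^{s_1}$. Write $\alpha=\beta+\gamma\{y\}$. Here $\beta$ and $\gamma$ are sums of generators of $\Phi_{s_1,0}$, in degrees $r$ and $r-1$, with all $m_l\in R[1/x]^\times$. By (6) and (7), the form $h\rho_{s_1}(\beta)$ is regular.

Both $\beta$ and $\gamma$ are unramified at $(y)$. In $L_2$ we have $\gamma=\iota(\bar\gamma)$, where $\bar\gamma\in H^{r-1}(F_2)$ is obtained by reducing all entries modulo $y$. Since $\alpha$ is unramified at $(y)$, we have $\bar\gamma=0$.

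The field $F_2$ is itself a good complete discretely valued field. Its graded ring is $k[x^{\pm1}]$, and its element $\lambda$ is the image of ours. So (6) and (7) also compute $h\rho_{s_1}(\bar\gamma)$, and
$$\operatorname{sp}(h\rho_{s_1}(\gamma))=h\rho_{s_1}(\bar\gamma)=0.$$
Hence $h\rho_{s_1}(\gamma)\wedge\operatorname{dlog}y$ lies in $yW_1^r$ and is regular. This proves (c).

**Step 2: the exceptional curve.** Assume (a)–(c) for all $\alpha_z$. Put
$$s=\operatorname{sw}_E(\alpha),\qquad d=s_1+s_2-s,$$
and, if $s>0$, put $\omega_E=h\cdot\operatorname{rsw}_E(\alpha)$. We claim:
$$d\ge0,\quad\text{and }\ \omega_E\in W_0^r\ \text{ if }s>0\text{ and }d=0.\tag{8}$$

We may assume $s>0$. By excellence, $\operatorname{Frac}\widehat{\mathcal O}_{E,z}$ is separable over $k(t)$. So by (S), passing to $R_z$ preserves $s$ and $\operatorname{rsw}_E(\alpha)$.

The graded ring at $E$ is $k(t)[x^{\pm1}]$. Its module of differentials has a basis consisting of $\operatorname{dlog}x$, $\operatorname{dlog}t$, and the $\operatorname{dlog}b$ for $b$ in a $p$-basis of $k$. The $r$-fold exterior products $\epsilon_J$ of these forms are a $k$-basis of $W^r_0$. Write
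$$\omega_E=x^d\sum_Jg_J\epsilon_J,\qquad g_J\in k(t).$$

The coefficients are obtained by contracting with the dual derivations $\theta$. These derivations preserve degrees and preserve $k[t]$ and $k[1/t]$. So they extend by continuity to each $\widehat{\mathcal O}_{E,z}[x^{\pm1}]$. At $z=0$ and $z=\infty$, they also satisfy $\theta(m)/m\in\widehat{\mathcal O}_{E,z}$ for every nonzero homogeneous $m$. We obtain the following.

* At $z\ne0,\infty$, assertion (c) shows that $g_J$ has no pole.
* At $z=0$, assertion (a) applies to $x^st^{s_2}\operatorname{rsw}_E(\alpha)=x^{-d}\omega_E$. It gives $g_J\in k[[t]]$.
* At $z=\infty$, assertion (a) applies to $t^{-s_1}y^s\operatorname{rsw}_E(\alpha)=y^{-d}\omega_E$. It gives $t^{-d}g_J\in k[[1/t]]$.

So each $g_J$ is a polynomial of degree at most $d$. They are not all zero, and (8) follows.

**Step 3: the induction step.** Let $\delta(\alpha)>0$. By (5), assertions (a)–(c) hold for all $\alpha_z$, so (8) holds.

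Suppose $s_2>0$ and take $z=0$. Then $R_z/t=O_2$, and the completion of $K_z$ at $t$ is $L_2$. Thus $G_2$, $W_2^r$, $W_0^r$ and $\operatorname{sp}$ are the same for $(R_z;x,t)$ as for $(R;x,y)$. The forms attached to $\alpha_z$ are $x^{-d}\omega_2$ and, if $s>0$, $x^{-d}\omega_E$.

Assertion (a) for $\alpha_z$ gives $\omega_2\in x^dW_2^r$. If $d=0$, then $s>0$, and (b) for $\alpha_z$ gives $\operatorname{sp}\omega_2=\omega_E$. The point $z=\infty$ gives the symmetric conclusions. So whenever $s_i>0$, we have $\omega_i\in W_i^r$ and
$$\operatorname{sp}\omega_i=\begin{cases}0&\text{if }d>0,\\ \omega_E&\text{if }d=0.\end{cases}$$
This proves (a) and (b).

Now assume the hypothesis of (c). If $d=0$, then (c) for $\alpha_z$ at $z=0$ shows that $\omega_E\in\Omega_k^r\oplus\Omega_k^{r-1}\wedge\operatorname{dlog}x$. So $\operatorname{sp}\omega_1$ lies in this subspace, whether $d=0$ or $d>0$. By Lemma 5.1, $\omega_1$ is regular.

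This completes the induction. The assumption of Step 2 therefore always holds, and (8) gives (d). ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Uniqueness follows from Lemma 4.1. We show that $\alpha\in T(R;x,y)$ by induction on $\delta(\alpha)$.

**The case $\delta(\alpha)=0$.** By Lemma 4.1, the conclusion is unaffected by replacing parameters at which $\alpha$ is unramified. So we may assume $f\in M$ and form the cover $R'$ of §5.1.

We have $\alpha_{K'}\in T(R';x',y')$. If $\operatorname{char}k\ne p$, this holds because $\alpha_{K'}$ is a sum of symbols with monomial entries. If $\operatorname{char}k=p$, then Proposition 4.2 puts $\alpha_{K'}$ in $\Phi_{0,0}$, and $[a]=\iota[\bar a]$ for $a\in R'$.

Since $\{x\}=N\{x'\}$ and $\{y\}=N\{y'\}$ with $p\nmid N$, the class $\alpha_{K'}$ has the form (1) with unique $c_i\in H^*(k')$. By uniqueness, the $c_i$ are Galois invariant, so they come from $k$. As $H^r(K)\to H^r(K')$ is injective, $\alpha\in T(R;x,y)$.

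**The case $\delta(\alpha)>0$.** The class $\alpha$ is tame along $E$. This is automatic if $\operatorname{char}k\ne p$, and follows from Proposition 5.2(d) otherwise. By (5) and induction, $\alpha_z\in T(R_z)$ for every closed point $z\in E$, with the parameters of §5.1.

In the completion $K_E$ of $K$ along $E$, write
$$\alpha=\iota(a_0)+\iota(a_1)\{x\}=\iota(a_0-a_1\{t\})+\iota(a_1)\{y\},\qquad a_i\in H^{r-i}(k(t)).$$
Apply Lemma 4.1, and the formula in its proof, to each $\alpha_z$. This shows that $a_0$ and $a_1$ are unramified at all $z\ne0,\infty$ and tame at $0$. It also shows that $a_0-a_1\{t\}$ and $a_1$ are tame at $\infty$, so $a_0$ is tame there too.

By Lemma 2.2, both $a_i$ lie in $H^*(k)+H^*(k)\{y/x\}$. Hence there is a class $\beta\in T(R;x,y)$ with the same image as $\alpha$ in $H^r(K_E)$.

For each closed $z\in E$, the class $(\alpha-\beta)_z$ lies in $T(R_z)$ and vanishes in the completion along $E$. So it is zero by Lemma 4.1. Proposition 3.1, applied to the blow-up over $A=R$, gives $\alpha=\beta$. ∎

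*Proof of Theorem A.* By §2, we may assume that $n=p$ is prime. Let $\alpha$ satisfy the hypothesis of either assertion. By Proposition 3.1, it suffices to show that $\alpha$ vanishes in $K_z$ for all $z\in Y$. For $z$ of codimension one, this is assumed.

Let $z$ have codimension two. Choose regular parameters $x,y\in\mathcal O_{\mathcal X,z}$ such that $\alpha$ vanishes in the completion of $K$ at $(x)$. For the first assertion, any parameters will do. For the second, let $x$ define a component of $Y$.

By (U1) and (U2), $\alpha_{K_z}$ is unramified at every height one prime of $\widehat{\mathcal O}_{\mathcal X,z}$. By Theorem B it has the form (1). It vanishes at $(x)$, so it is zero by Lemma 4.1. ∎

## 7. Consequences and sharpness

The arguments of [Hu, §3] now apply in every residue characteristic.

**Corollary 7.1.** *Let $\mathcal X$ and $K$ be as in §1, and let $v$ run over $\mathcal X^{(1)}$.*

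1. *Two nonsingular even-dimensional quadratic forms over $K$ with the same discriminant (Arf invariant in characteristic 2) are isometric if they are isometric over every $K_v$.*
2. *Let $G$ be an absolutely simple simply connected $K$-group. A $G$-torsor that is trivial over every $K_v$ has trivial Rost invariant.*
3. *If moreover $\operatorname{char}K=0$ and $G$ is quasi-split and not of type $E_8$, then such a torsor is trivial.*

*Proof.* The filtration of the quadratic Witt group satisfies $I^r_q/I_q^{r+1}\cong H^r(-,\mathbb Z/2(r-1))$ and $\bigcap_rI_q^r=0$ [EKM, §§16, 23]. The difference of the two forms in (1) lies in $I^2_q(K)$. By Theorem A and induction, it lies in every $I^r_q(K)$. This proves (1).

Assertion (2) is Theorem A for $r=3$.

For (3), there are no nontrivial torsors in the split types $A$ and $C$. The other classical quasi-split types reduce to (1), as in [Hu, Theorems 3.3–3.5]. The remaining types have trivial Rost kernel [Ga], [Ch]. ∎

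Theorem A fails for $r=1$ [Hu, Remark 2.6]. The next example shows that the twist also matters, even for prime $n$. In particular, one cannot prove Theorem A on a fixed model by simply adjoining $\zeta$.

**Example 7.2.** Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_3$, and choose $c\in W$ with $\bar c\notin\mathbb F_3$. The ring
$$R=W[[x,y]]/\big(3+xy(x-y)(x-cy)\big)$$
is regular of dimension two. We claim that $H^2(K,\mathbb Z/3)$ contains a nonzero class that vanishes in the completions at all height one primes of $R$.

Let $K'=K(\sqrt{-3})$, with involution $\sigma$. Let $\mathcal X'$ be the normalization in $K'$ of the blow-up of the closed point. Since $-3=x^4t(1-t)(1-ct)$, the reduced closed fibre of $\mathcal X'$ is the ordinary elliptic curve
$$C:\ w^2=t(1-t)(1-\bar ct).$$
The involution $\sigma$ acts on $C$ as $-1$. By proper base change, $H^1(\mathcal X',\mathbb Z/3)=H^1(C,\mathbb Z/3)\cong\mathbb Z/3$. A generator $\chi$ satisfies $\sigma\chi=-\chi$.

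The class $\chi\{x\}$ lies in $H^2(K',\mu_3)^{\sigma=-1}\cong H^2(K,\mathbb Z/3)$. It is nonzero by the injectivity of (2) along $C$. Every other prime divisor $v'$ of $\mathcal X'$ is the spectrum of a strictly henselian local ring, so $\chi$ vanishes in $K'_{v'}$. Since $[K':K]$ is prime to 3, the claim follows.

## References

* [BK] S. Bloch, K. Kato, *$p$-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).
* [Ch] V. Chernousov, *The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4,E_6,E_7$*, Math. Ann. 326 (2003).
* [CTOP] J.-L. Colliot-Thélène, M. Ojanguren, R. Parimala, *Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes*, in Algebra, Arithmetic and Geometry (Mumbai, 2000), TIFR, 2002.
* [EKM] R. Elman, N. Karpenko, A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS, 2008.
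* [Fe] N. Feld, *Finite-coefficient Gersten injectivity fails in ramified mixed characteristic*, arXiv:2608.05005.
* [Ga] S. Garibaldi, *The Rost invariant has trivial kernel for quasi-split groups of low rank*, Comment. Math. Helv. 76 (2001).
* [GMS] S. Garibaldi, A. Merkurjev, J.-P. Serre, *Cohomological Invariants in Galois Cohomology*, AMS, 2003.
* [Gr] A. Grothendieck, *Le groupe de Brauer II, III*, in Dix exposés sur la cohomologie des schémas, 1968.
* [HHK] D. Harbater, J. Hartmann, D. Krashen, *Local-global principles for Galois cohomology*, Comment. Math. Helv. 89 (2014).
* [Hu] Y. Hu, *A cohomological Hasse principle over two-dimensional local rings*, arXiv:1401.7782.
* [Hy] O. Hyodo, *A note on $p$-adic étale cohomology in the semi-stable reduction case*, Invent. Math. 91 (1988).
* [Iz] O. Izhboldin, *On the cohomology groups of the field of rational functions*, in Mathematics in St. Petersburg, AMS Transl. Ser. 2, 174 (1996).
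* [K1] K. Kato, *Galois cohomology of complete discrete valuation fields*, Lecture Notes in Math. 967 (1982).
* [K2] K. Kato, *A Hasse principle for two-dimensional global fields*, J. reine angew. Math. 366 (1986).
* [K3] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989).
* [K4] K. Kato, *Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes, I*, Amer. J. Math. 116 (1994).
* [KM] A. Krishna, S. Majumder, *Kato's ramification filtration via de Rham–Witt complex and applications*, arXiv:2601.12177.
* [Po] D. Popescu, *General Néron desingularization and approximation*, Nagoya Math. J. 104 (1986).
* [Sai] S. Saito, *Class field theory for two-dimensional local rings*, Adv. Stud. Pure Math. 12 (1987).
* [Sa1] M. Sakagaito, *A note on Gersten's conjecture for étale cohomology over two-dimensional henselian regular local rings*, C. R. Math. 358 (2020).
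* [Sa2] M. Sakagaito, *On étale hypercohomology of henselian regular local rings with values in $p$-adic étale Tate twists*, arXiv:2002.04797.
* [Sh] A. Shiho, *On logarithmic Hodge–Witt cohomology of regular schemes*, J. Math. Sci. Univ. Tokyo 14 (2007).
* [To] B. Totaro, *Cohomological invariants in positive characteristic*, arXiv:2003.08568.
* [Vo] V. Voevodsky, *On motivic cohomology with $\mathbb Z/l$-coefficients*, Ann. of Math. 174 (2011).
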